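\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\R{\mathbb R}
\newcommand{\diver}{{\rm div}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The threshold for non-existence of patterns]{The threshold for non-existence of patterns for Caffarelli-Kohn-Nirenberg operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciraolo, Corso and Roncoroni proved that positive bounded solutions of a semilinear Neumann problem with Caffarelli-Kohn-Nirenberg weights are constant if $f(t)/t^p$ is non-increasing, where $p=\frac{n+2}{n-2}$ and $n$ is the intrinsic dimension. They assume a convexity condition on the domain and a bound on the parameters of the weights.

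We reach the same conclusion when $(f(t)+\lambda t)/t^s$ is non-increasing, with $1<s\le p$ and $\lambda$ below a threshold which does not depend on $f$. This holds whenever $n$ exceeds the space dimension, in every smooth bounded domain whose boundary avoids the origin. If the domain contains the origin, we find the exact order of the threshold as $s\to p$, and it stays positive if and only if $n<4$. In the same domains we solve the weighted Lin-Ni problem: for $f(t)=t^p-\lambda t$ and small $\lambda>0$, non-constant solutions exist if and only if $4\le n\le 6$.
\end{abstract}

\maketitle

\section{Introduction}
Given a bounded domain $\Omega\subset\R^d$, $d\ge3$, with outward normal $\nu$, we study the Neumann problem
\begin{equation}\label{pb}
\begin{cases}
\diver(|x|^{-2a}Du)+|x|^{-bq}f(u)=0&\text{ in }\Omega\,,\\
u_\nu=0&\text{ on }\partial\Omega\,.
\end{cases}
\end{equation}
Here $f\in C^1([0,+\infty))$, and the weights are those of the Caffarelli-Kohn-Nirenberg (CKN) inequalities \cite{CKN}. This means that $a<\frac{d-2}2$, $a\le b<a+1$, and
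\begin{equation}\label{parameters}
n=\frac d{1+a-b}\,,\qquad q=\frac{2n}{n-2}\,,\qquad p=\frac{n+2}{n-2}\,,\qquad \alpha=\frac{d-2-2a}{n-2}\,.
\end{equation}
Notice that $n>d$ exactly when $a<b$. By a \emph{pattern} we mean a non-constant, positive and bounded weak solution of \eqref{pb}.

For the Laplacian, convex domains carry no stable patterns, by the theorem of Casten-Holland \cite{CH} and Matano \cite{Ma}. Ciraolo, Corso and Roncoroni replaced stability by the assumption that
\begin{equation}\label{old}
\frac{f(t)}{t^p}\quad\text{is non-increasing,}
\end{equation}
first without weights \cite{CCR1} and then for \eqref{pb}. In \cite[Theorems 1.1 and 1.2]{CCR} they show that \eqref{old} excludes patterns in two situations:
\begin{itemize}
\item $\Omega$ is a ball centered at the origin $O$ and $\alpha^2\le\frac{d-1}{n-1}$, which is the range where CKN extremals are radial \cite{DEL,FS};
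\item $\alpha^2<\frac{d-2}{n-2}$ and the second fundamental form of $\partial\Omega$ is at least $(1-\alpha)\,x\cdot\nu/|x|^2$.
\end{itemize}
Recently, Calanchi, Ciraolo and Messina \cite{CCM} observed, for the Laplacian, that convexity is not needed if $(t-\xi)f(t)\le0$ for some $\xi$ and all $t$, and that this sign condition covers \eqref{old}. Their argument also works with weights.

None of these results applies when $f$ passes from negative to positive values, as $t^s-\lambda t$ does for $s>1$ and $\lambda>0$. The purpose of this paper is to reach such nonlinearities. We assume that, for some $s\in(1,p]$ and $\lambda\ge0$,
\begin{equation}\label{hyp}
\frac{f(t)+\lambda t}{t^s}\quad\text{is non-increasing in }(0,+\infty)\,,
\end{equation}
so that \eqref{old} is the case $s=p$, $\lambda=0$, and we ask how large $\lambda$ can be. The answer is expressed by the function
\begin{equation}\label{Lambda}
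\Lambda_n(\eps)=
\begin{cases}
1&\text{ if }n<4\,,\\
\big(\log(2+1/\eps)\big)^{-1/2}&\text{ if }n=4\,,\\
\eps^{\frac{n-4}{n}}&\text{ if }4<n\le6\,,\\
\eps^{\frac{n-2}{2n}}&\text{ if }n>6\,,
\end{cases}
\end{equation}
defined for $\eps\ge0$, with $\Lambda_4(0)=0$.

\begin{theorem}\label{teo1}
Let $a<b$ and let $\Omega$ be a smooth bounded domain with $O\notin\partial\Omega$. There exists $c>0$, depending only on $\Omega$, $a$ and $b$, such that \eqref{pb} has no patterns whenever $f$ satisfies \eqref{hyp} with
\[
1<s\le p\,,\qquad 0\le\lambda\le c\,\Lambda_n(p-s)\,.
\]
If $\lambda=0$, the conclusion holds in every bounded domain, and also for $a=b$.
\end{theorem}

The last sentence of the theorem is the elementary part, and its proof is that of \cite{CCM}. It already contains the non-existence theorems of \cite{CCR}. It also shows that, contrary to what is expected there, neither the bound on $\alpha$ nor the curvature condition is necessary. The new part is the case $\lambda>0$. For a fixed subcritical power and no weights, non-existence for small $\lambda$ goes back to Lin, Ni and Takagi \cite{LNT}. Theorem \ref{teo1} is uniform in $f$, and for $n<4$ it includes the critical exponent. For $n\ge4$ the admissible range of $\lambda$ shrinks as $s\to p$, and our second result shows that each of the rates in \eqref{Lambda} is optimal.

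\begin{theorem}\label{teo2}
Let $a<b$, $n\ge4$, and let $\Omega$ be a smooth bounded domain containing $O$. There exists $K>0$ such that, for all sufficiently small $\eps>0$, problem \eqref{pb} with
\[
f(t)=t^{p-\eps}-K\Lambda_n(\eps)\,t
\]
has a pattern.
\end{theorem}

For any given $\lambda>0$, these nonlinearities satisfy \eqref{hyp} with $s=p$ once $\eps$ is small. Thus \eqref{old} can be relaxed by a linear term if and only if $n<4$.

The model case $f(t)=t^p-\lambda t$ deserves a separate discussion. For $a=b=0$, Lin and Ni \cite{LN} asked whether patterns are absent for small $\lambda$. Among radial functions in a ball, the answer is yes for $d=3$ and $d\ge7$, and no for $d=4,5,6$ \cite{AY1,AY2,BKP}. Without symmetry, it is yes in convex domains of $\R^3$ \cite{Zhu,WX}. It is also yes for solutions of bounded energy in domains of positive mean curvature, if $d=3$ or $d\ge7$ \cite{DRW}. In the other direction, patterns were constructed for $d=4,5,6$ in \cite{RW,WXY}, in some non-convex domains for all $d\ge3$ in \cite{WWY1}, and in balls for $d\ge4$ in \cite{WWY2}. When $a<b$ we obtain a complete answer, with no assumption on symmetry, curvature or energy.

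\begin{theorem}\label{teo3}
Let $a<b$, let $\Omega$ be a smooth bounded domain containing $O$, and let $f(t)=t^p-\lambda t$.
\begin{enumerate}
\item[(i)] If $n<4$ or $n>6$, there exists $\lambda_0>0$ such that \eqref{pb} has no patterns for $0<\lambda<\lambda_0$.
\item[(ii)] If $4\le n\le6$, then \eqref{pb} has a pattern for every $0<\lambda<\frac{n-2}4\lambda_1$, where $\lambda_1$ is the first positive Neumann eigenvalue of $-|x|^{bq}\diver(|x|^{-2a}D\,\cdot\,)$ in $\Omega$.
\end{enumerate}
\end{theorem}

All three theorems include the symmetry breaking range $\alpha^2>\frac{d-1}{n-1}$.

\subsection{Strategy of the proofs and plan of the paper}
If $a<b$, the exponent $p$ is critical at the origin and subcritical at every other point. A rescaling argument in the style of Gidas and Spruck \cite{GS} then gives a Harnack inequality on annuli which is uniform in $f$. Consequently, as $\lambda\to0$, a pattern normalized by $\inf u=1$ can be large only near $O$. We look at the largest sphere on which its mean equals $2$. If $B$ is the ball inside this sphere and $h(t)=f(t)+\lambda t$, the Pohozaev identity becomes
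\begin{equation}\label{id_intro}
\lambda\int_Bu^2=\int_BG(u)+\Big(\frac{n-2}2+o(1)\Big)\int_Bh(u)\,,
\end{equation}
where the integrals are weighted and $G\ge0$ by \eqref{hyp}. Theorem \ref{teo1} and Theorem \ref{teo3}(i) follow by comparing the three terms.

The use of the sign of a Pohozaev boundary term is classical in blow-up analysis; see \cite{Zhu,DRW} for Neumann problems and \cite{FS2} for CKN equations. In our argument the profile of $u$ inside $B$ is never identified. For this reason we need neither an energy bound nor a classification of the entire solutions of the weighted equation.

The existence results are variational. For Theorem \ref{teo2} we penalize the $L^1$ norm and show that the penalization is not active. For Theorem \ref{teo3}(ii) we use a min-max over paths which join concentrated functions to the constant, with a compactness threshold of Brezis-Nirenberg type \cite{BN}.

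Section \ref{sec_identity} is devoted to \eqref{id_intro}, and the three theorems are proved in Section \ref{sec_proofs}. Section \ref{sec_remarks} comments on the assumptions. Appendix \ref{appendix} contains a proof of the known Liouville theorem used in the rescaling argument.

\section{An asymptotic identity}\label{sec_identity}
Unless otherwise stated, from now on $a<b$ and $\Omega$ is a smooth bounded domain containing $O$. We set
\[
m=\frac{n-2}2\,,\qquad\text{so that}\qquad p-1=q-2=\frac2m\,,\quad mq=n\,.
\]
As in \cite{DEL,CCR}, we change the radial variable. With $r=|x|^\alpha/\alpha$ and $\omega=x/|x|$, we have
\begin{gather*}
Lu:=|x|^{bq}\diver(|x|^{-2a}Du)=u_{rr}+\frac{n-1}ru_r+\frac{\Delta_\omega u}{\alpha^2r^2}\,,\\
|\nabla u|^2:=|x|^{bq-2a}|Du|^2=u_r^2+\frac{|\nabla_\omega u|^2}{\alpha^2r^2}\,.
\end{gather*}
The measure $|x|^{-bq}dx$ is a constant multiple of $d\mu=r^{n-1}dr\,d\omega$, where $d\omega$ is the uniform probability measure on $\mathbb S^{d-1}$. Integrals and norms $\|\cdot\|_t$ are taken with respect to $\mu$, and over $\Omega$ if no set is indicated. We write $B_\rho=\{r<\rho\}$ and $\bar u(r)=\int_{\mathbb S^{d-1}}u(r,\omega)\,d\omega$. A dilation multiplies $L$ by a constant and does not affect our statements, so we assume that $\overline B_3\subset\Omega$.

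Let $H$ be the space of $u\in H^1_{loc}(\Omega\setminus\{O\})$ with $\int(|\nabla u|^2+u^2)<\infty$. A weak solution of \eqref{pb} is a function $u\in H$ such that $\int\nabla u\cdot\nabla\varphi=\int f(u)\varphi$ for all $\varphi\in H$. Bounded weak solutions belong to $C^2(\overline\Omega\setminus\{O\})$, and radial test functions give
\begin{equation}\label{flux}
-r^{n-1}\bar u'(r)=\int_{B_r}f(u)\,,\qquad 0<r<3\,.
\end{equation}
We denote by $S>0$ the best constant in the CKN inequality
\begin{equation}\label{CKN}
S\|\varphi\|_{L^q(\R^d)}^2\le\int_{\R^d}|\nabla\varphi|^2\,.
\end{equation}
Since $n>2$, the origin has zero capacity, and \eqref{CKN} applies to every $\varphi\in H$ vanishing outside $B_2$. Hence $H$ embeds in $L^q(\Omega)$, and compactly in $L^t(\Omega)$ for $t<q$. Since $q<\frac{2d}{d-2}$, it also embeds compactly in $L^q(\Omega\setminus B_\rho)$ for each $\rho>0$. We use the linear elliptic estimates of \cite{GT} without further reference.

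When $f$ satisfies \eqref{hyp} we put $h(t)=f(t)+\lambda t$. We will see in Lemma \ref{lemma_basic} that a pattern $u$ has a positive infimum $u_*$. Replacing $u$ by $u/u_*$ and $f(t)$ by $f(u_*t)/u_*$ preserves \eqref{hyp}, so we may assume that $\inf u=1$. We then call $u$ \emph{normalized}, and we define
\begin{equation}\label{G}
G(t)=m\int_1^t\big(p\,h(\tau)-\tau h'(\tau)\big)\,d\tau\,.
\end{equation}
The aim of this section is the following description of patterns for small $\lambda$.

\begin{proposition}\label{prop}
Let $f_k$ satisfy \eqref{hyp} with $s_k\in(1,p]$ and $0<\lambda_k\to0$, and let $u_k$ be corresponding normalized patterns. Along a subsequence there exist radii $\rho_k\to0$ such that, omitting the index $k$,
\begin{gather}
u\le C(\rho/r)^{n-2}\quad\text{ in }B_\rho\,,\label{P1}\\
\int_{B_\rho}h(u)=(2m+o(1))\rho^{n-2}\,,\qquad\rho^{n-2}\le C\lambda\,,\label{P2}\\
\lambda\int_{B_\rho}u^2=\int_{B_\rho}G(u)+(m+o(1))\int_{B_\rho}h(u)\,,\label{P3}
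\end{gather}
with $C$ independent of $k$.
\end{proposition}

The proof requires three lemmas.

\begin{lemma}\label{lemma_basic}
Let $f$ satisfy \eqref{hyp} with $0<\lambda\le1$, and let $u$ be a pattern. Then $\inf u>0$. If $u$ is normalized, then
\begin{equation}\label{h_bounds}
0\le h(t)\le\lambda t^p\quad\text{and}\quad th'(t)\le s\,h(t)\qquad\text{for }1\le t\le\sup u\,,
\end{equation}
and moreover
\begin{equation}\label{minmax}
\min_{\overline\Omega\setminus B_1}u\le1+\lambda\,,\qquad(\sup u)^{p-1}\ge\frac{\lambda_1}{p\lambda}\,.
\end{equation}
\end{lemma}

\begin{proof}
If $h(t_0)\le0$ for some $t_0>0$, then $f(t)\le-\lambda t$ for $t\ge t_0$, and the test function $(u-t_0)_+$ gives $u\le t_0$. Hence $h\ge0$ in $(0,\sup u]$, and $-Lu+\lambda u\ge0$. By the strong maximum principle and Hopf's lemma, $u>0$ in $\overline\Omega\setminus\{O\}$. Since $L(r^2)=2n$, the function $1+\lambda r^2$ is a subsolution of $-L+\lambda$ in $B_1$. By comparison,
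\[
u\ge\frac{1+\lambda r^2}{1+\lambda}\,\min_{\partial B_1}u\quad\text{ in }B_1\,.
\]
This gives $\inf u>0$ and the first inequality in \eqref{minmax}.

Let $\inf u=1$. If $f(1)>0$, we test with $\varphi=(1+\eta-u)_+$ for small $\eta>0$ and find $-\int|\nabla\varphi|^2=\int f(u)\varphi>0$, which is absurd. Thus $h(1)\le\lambda$, and \eqref{h_bounds} follows from \eqref{hyp}.

Finally, \eqref{h_bounds} gives $f'\le p\lambda(\sup u)^{p-1}$ on $[1,\sup u]$. If $u_\Omega$ is the mean of $u$, we argue as in \cite{LNT}:
\[
\lambda_1\int(u-u_\Omega)^2\le\int|\nabla u|^2=\int\big(f(u)-f(u_\Omega)\big)(u-u_\Omega)\le p\lambda(\sup u)^{p-1}\int(u-u_\Omega)^2\,.
\]
As $u$ is not constant, the second inequality in \eqref{minmax} follows.
\end{proof}

\begin{lemma}\label{lemma_universal}
There exists $C$, depending only on $\Omega$, $a$ and $b$, such that every pattern as in Lemma \ref{lemma_basic} satisfies
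\[
0\le V:=\frac{h(u)}u\le\frac C{r^2}\quad\text{ in }\overline\Omega\setminus\{O\}\,.
\]
\end{lemma}

\begin{proof}
In Euclidean coordinates the equation reads
\[
\Delta u-2a\frac{x\cdot Du}{|x|^2}+|x|^{2\alpha-2}(V-\lambda)u=0\,.
\]
For each pattern $V$ is bounded, so $|x|^{2\alpha}V$ attains its maximum in $\overline\Omega\setminus\{O\}$. Suppose that, along a sequence of patterns $u_k$, the maxima $N_k^2=|x_k|^{2\alpha}V_k(x_k)$ diverge. Set
\[
\delta_k=\frac{|x_k|}{N_k}\,,\qquad x=x_k+\delta_ky\,,\qquad v_k(y)=\frac{u_k(x)}{u_k(x_k)}\,.
\]
For bounded $y$ we have $|x|/|x_k|\to1$, and hence $V_k(x)\le2V_k(x_k)$ for large $k$. The function $\Phi_k(t)=h_k(t)_+/t^p$ is non-increasing, and so is
\[
\Psi_k(t)=\min\Big\{\frac{\Phi_k(t\,u_k(x_k))}{\Phi_k(u_k(x_k))}\,,\,2t^{1-p}\Big\}\,.
\]
Moreover $\Psi_k(1)=1$, and $V_k(x)/V_k(x_k)=\Psi_k(v_k)v_k^{p-1}$ for bounded $y$ and large $k$.

Up to a subsequence, $\dist(x_k,\partial\Omega)/\delta_k$ either diverges or stays bounded. In the second case we perform the rescaling in normal coordinates based at the boundary point closest to $x_k$, and we extend $u_k$ by even reflection. The extension is $C^2$ because of the Neumann condition. In both cases we obtain positive $C^2$ functions $v_k$, defined on balls which exhaust $\R^d$, with $v_k(0)=1$ and
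\begin{equation}\label{rescaled}
-a_k^{ij}\partial_{ij}v_k+o(1)\cdot Dv_k+o(1)v_k=(1+o(1))\Psi_k(v_k)v_k^p\,.
\end{equation}
Here $a_k^{ij}=\delta_{ij}+o(1)$ is uniformly Lipschitz on compact sets, and all the terms $o(1)$ are locally uniform.

The right-hand side of \eqref{rescaled} lies between $0$ and $3v_k$. By the Harnack inequality and $W^{2,t}$ estimates, a subsequence converges to some $v>0$ in $C^1_{loc}$ and weakly in $W^{2,t}_{loc}$, for all $t<\infty$. By Helly's theorem we may assume that $\Psi_k\to\Psi$ at the continuity points of a non-increasing, right-continuous function $\Psi\ge0$. Then
\[
\Psi(v)v^p\le-\Delta v\le\Psi(v^-)v^p\quad\text{ a.e.,}
\]
where $\Psi(t^-)$ is the left limit. The function $\Psi$ has countably many jumps, and $\Delta v=0$ a.e.\ on each level set of $v$. Hence $-\Delta v=\Psi(v)v^p$ a.e.\ in $\R^d$. Since $p<\frac{d+2}{d-2}$, Lemma \ref{lemma_liouville} gives $v\equiv1$.

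It follows that, for large $k$, the minimum of $v_k+|y|^2/(4d)$ over $\{|y|\le1\}$ is attained at an interior point $y_k$. There $v_k(y_k)\le1$, so that $\Psi_k(v_k(y_k))\ge1$, and $D^2v_k(y_k)\ge-\frac1{2d}I$. Evaluating \eqref{rescaled} at $y_k$ we get $\frac12+o(1)\ge1+o(1)$, a contradiction.
\end{proof}

By Lemma \ref{lemma_universal}, the linear equation $-Lu+\lambda u=Vu$ has uniformly bounded coefficients on every annulus, after rescaling. Hence, for each $\vartheta\in(0,1)$, we have the Harnack inequalities
\begin{equation}\label{harnack}
\sup_{B_\rho\setminus B_{\vartheta\rho}}u\le C_\vartheta\inf_{B_\rho\setminus B_{\vartheta\rho}}u\quad(0<\rho\le2)\,,\qquad
\sup_{\Omega\setminus B_\vartheta}u\le C_\vartheta\inf_{\Omega\setminus B_\vartheta}u\,,
\end{equation}
with $C_\vartheta$ independent of $u$, $f$, $s$, $\lambda$ and $\rho$. The last lemma is the Pohozaev identity for $L$.

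\begin{lemma}\label{lemma_poho}
Let $u$ be a non-negative bounded weak solution of \eqref{pb}, let $F$ be any primitive of $f$, and set
\[
P(r)=r^n\int_{\mathbb S^{d-1}}\Big(\frac{u_r^2}2-\frac{|\nabla_\omega u|^2}{2\alpha^2r^2}+\frac mr\,uu_r+F(u)\Big)d\omega\,.
\]
Then $P(r)=\int_{B_r}\big(nF(u)-m\,uf(u)\big)$ for $0<r<3$.
\end{lemma}

\begin{proof}
Let $T=|\nabla_\omega u|^2/\alpha^2$. By the equation, the following identities hold after integration on the sphere:
\begin{align*}
\big(\tfrac12r^nu_r^2\big)_r&=-mr^{n-1}u_r^2+\tfrac12r^{n-2}T_r-r^nf(u)u_r\,,\\
\big(mr^{n-1}uu_r\big)_r&=mr^{n-1}u_r^2+mr^{n-3}T-mr^{n-1}uf(u)\,.
\end{align*}
Adding the derivative of $-\frac12r^{n-2}T+r^nF(u)$, we get $P'=r^{n-1}\int_{\mathbb S^{d-1}}(nF(u)-muf(u))\,d\omega$. Since $u$ and $f(u)$ are bounded, gradient estimates on annuli show that $r|\nabla u|$ is bounded. Hence $P(r)=O(r^{n-2})$ as $r\to0$, and the claim follows.
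\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{h_bounds} we have $|f_k(u_k)|\le\lambda_ku_k^p$. By \eqref{minmax} and \eqref{harnack}, the sequence $u_k$ is locally bounded in $\overline\Omega\setminus\{O\}$. A subsequence therefore converges there in $C^1_{loc}$ to a solution $u_\infty\ge1$ of $Lu_\infty=0$ with the Neumann condition. By \eqref{minmax}, $u_\infty$ takes the value $1$, so $u_\infty\equiv1$ by the maximum principle and Hopf's lemma.

On the other hand $\sup u_k\to\infty$ by \eqref{minmax}, and then $\sup_{(0,1)}\bar u_k\to\infty$ by \eqref{harnack}. We let $\rho_k$ be the largest radius in $(0,1)$ with $\bar u_k(\rho_k)=2$. Then $\rho_k\to0$. From now on we omit the index.

On $\{\rho\le r\le1\}$ we have $u\le C$ by \eqref{harnack}, so that $(r^{n-1}\bar u')'=O(\lambda)r^{n-1}$. Two integrations give
\[
\bar u(1)=2+\rho\,\bar u'(\rho)\,\frac{1-\rho^{n-2}}{n-2}+O(\lambda)\,.
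\]
Since $\bar u(1)\to1$, we obtain
\begin{equation}\label{slope}
\rho\,\bar u'(\rho)\to-2m\,.
\end{equation}

By \eqref{harnack}, the functions $u(\rho r,\omega)$ are locally bounded in $\R^d\setminus\{O\}$. Up to a subsequence they converge in $C^1_{loc}$ to a positive solution of $Lv=0$ in $\R^d\setminus\{O\}$. The mean $\bar v$ is a combination of $1$ and $r^{2-n}$, and $\bar v(1)=2$ together with \eqref{slope} gives $\bar v=1+r^{2-n}$. The component of $v$ along a non-constant spherical harmonic is a combination of $r^{\gamma_+}$ and $r^{\gamma_-}$, with $\gamma_+>0$ and $\gamma_-<2-n$. It is bounded by a multiple of $\bar v$, because $v>0$, and so it vanishes. Therefore
\begin{equation}\label{neck}
u(\rho r,\omega)\to1+r^{2-n}\quad\text{ in }C^1_{loc}(\R^d\setminus\{O\})\,.
\end{equation}

Let $M=\int_{B_\rho}h(u)$. For $r\le\rho$, \eqref{flux} and $h(u)\ge0$ give $-r^{n-1}\bar u'\le M$, whence
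\begin{equation}\label{mean_bound}
\bar u(r)\le2+\frac{M}{n-2}\,r^{2-n}\,,\qquad\int_{B_\rho}u\le C\rho^2(\rho^{n-2}+M)\,.
\end{equation}
Again by \eqref{flux}, $M=-\rho^{n-1}\bar u'(\rho)+\lambda\int_{B_\rho}u$. Hence \eqref{slope} and \eqref{mean_bound} give $M=(2m+o(1))\rho^{n-2}$, and \eqref{P1} follows from \eqref{mean_bound} and \eqref{harnack}. As $u\le C$ outside $B_\rho$, we also have $M\le\int h(u)=\lambda\int u\le C\lambda$. This proves \eqref{P2}.

Finally, let $F$ be the primitive of $f$ with $nF(1)=mf(1)-\lambda$. Then $nF(t)-mtf(t)=G(t)-\lambda t^2$, since the two sides agree at $t=1$ and have the same derivative. By \eqref{h_bounds}, $F(u)=O(\lambda)$ on $\partial B_\rho$. Thus Lemma \ref{lemma_poho} and \eqref{neck} yield
\[
\rho^{2-n}\int_{B_\rho}\big(G(u)-\lambda u^2\big)=\rho^{2-n}P(\rho)\to\frac{(2m)^2}2-4m^2=-2m^2\,.
\]
Together with \eqref{P2}, this is \eqref{P3}.
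\end{proof}

\section{Proof of the main theorems}\label{sec_proofs}

\subsection{Non-existence of patterns}

\begin{proof}[Proof of Theorem \ref{teo1}]
Let first $\lambda=0$, with $\Omega$ any bounded domain and $a\le b$. We follow \cite{CCM}. A positive bounded solution satisfies $\int f(u)=0$, so $f$ has a zero $\xi>0$. By \eqref{hyp}, $(t-\xi)f(t)\le0$ for all $t>0$. Hence $\int|\nabla u|^2=\int f(u)(u-\xi)\le0$, and $u$ is constant.

Let now $\lambda>0$, and note that $\Lambda_n$ is bounded on $[0,p-1]$. If $O\notin\overline\Omega$, the proofs of \eqref{h_bounds}, of the second inequality in \eqref{minmax} and of Lemma \ref{lemma_universal} still apply. The Harnack inequality then holds on all of $\Omega$, so normalized patterns are uniformly bounded, and \eqref{minmax} bounds $\lambda$ from below.

It remains to consider $O\in\Omega$. If the theorem is false, there is a sequence of normalized patterns with $\eps=p-s$ and
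\begin{equation}\label{absurd}
0<\lambda=o(\Lambda_n(\eps))\,.
\end{equation}
In particular $\lambda\to0$, and Proposition \ref{prop} applies. Set
\[
M=\int_{B_\rho}h(u)\,,\qquad X=\int_{B_\rho}u\,h(u)\,,\qquad y=\frac XM\ge1\,.
\]
We estimate $\int_{B_\rho}u^2$ from above and from below in terms of $y$.

By \eqref{neck}, $u<3$ on $\partial B_\rho$, so $z=(u-3)_+\chi_{B_\rho}$ is a test function. It gives $S\|z\|_q^2\le\int|\nabla z|^2\le X$. Since $\mu(B_\rho)^{2/q}\le C\rho^{n-2}\le CX$ by \eqref{P2}, we get
\begin{equation}\label{Lq}
\|u\|^2_{L^q(B_\rho)}\le CX\,.
\end{equation}
By \eqref{h_bounds} and \eqref{Lq}, $X\le C\lambda X^{q/2}$, that is, $X\ge c\lambda^{-m}$. As $M\le C\lambda$,
\begin{equation}\label{y_large}
y\ge c\lambda^{-n/2}\,.
\end{equation}
Let $\delta=\rho\,y^{-1/(n-2)}$. We use H\"older's inequality and \eqref{Lq} in $B_\delta$, and \eqref{P1} in $B_\rho\setminus B_\delta$:
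\begin{equation}\label{upper}
\int_{B_\rho}u^2\le C\delta^2X+C\rho^{2n-4}\int_\delta^\rho r^{3-n}dr\le C\rho^n\psi(y)\,,
\end{equation}
where $\psi(y)=1$ if $n<4$, $\psi(y)=1+\log y$ if $n=4$, and $\psi(y)=y^{\frac{n-4}{n-2}}$ if $n>4$.

For $1\le\tau\le t\le\sup u$ we have $G'(\tau)\ge m\eps\,h(\tau)\ge m\eps\,h(t)(\tau/t)^s$, by \eqref{h_bounds} and \eqref{hyp}. Hence $G(t)\ge\frac{m\eps}q(t-1)h(t)$. Since $\eps<q-2$, \eqref{P3} gives
\[
\lambda\int_{B_\rho}u^2\ge\frac{m\eps}q(X-M)+(m+o(1))M\ge c\,(1+\eps y)M\,.
\]
Combining this with \eqref{upper} and \eqref{P2}, we arrive at
\begin{equation}\label{key}
1+\eps y\le C\lambda\rho^2\psi(y)\le C\lambda^{\frac n{n-2}}\psi(y)\,.
\end{equation}

If $n<4$, \eqref{key} gives $\lambda\ge c$. If $n=4$, then $\eps>0$ by \eqref{absurd}. Now \eqref{key} gives first $\eps y\le C\sqrt y$, that is $y\le C\eps^{-2}$, and then $1\le C\lambda^2\log(2+1/\eps)$. If $n>4$, we bound the left-hand side of \eqref{key} from below by $(\eps y)^{\frac{n-4}{n-2}}$ and obtain $\lambda\ge c\,\eps^{\frac{n-4}n}$. Bounding it by $\eps y$ and using \eqref{y_large}, we also obtain
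\[
\eps\le C\lambda^{\frac n{n-2}}y^{-\frac2{n-2}}\le C\lambda^{\frac{2n}{n-2}}\,.
\]
In every case $\lambda\ge c\Lambda_n(\eps)$, which contradicts \eqref{absurd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}(i)]
For $n<4$ we apply Theorem \ref{teo1} with $s=p$. Let $n>6$, so that $p<2$, and suppose that patterns exist along a sequence $\lambda\to0$. After normalization $h$ is a multiple of $t^p$, so $G\equiv0$. Let $M=\int_{B_\rho}h(u)$, and fix $T>0$ with $mT^{p-2}\le\frac12$. By \eqref{h_bounds}, \eqref{P2} and \eqref{P3},
\[
M\le\lambda\int_{B_\rho}u^p\le\lambda T^p\mu(B_\rho)+T^{p-2}\lambda\int_{B_\rho}u^2\le\Big(\frac12+o(1)\Big)M\,,
\]
which is impossible.
\end{proof}

\subsection{Optimality of the threshold}
For $\lambda>0$ we write
\[
E(u,\varphi)=\int(\nabla u\cdot\nabla\varphi+\lambda u\varphi)\,,\qquad E(u)=E(u,u)\,.
\]
We need two known facts. The first is that a non-negative solution $u\in H$ of $-Lu+\kappa u=\gamma u^s$ with the Neumann condition, where $\kappa,\gamma\ge0$ and $1<s\le p$, is bounded. Indeed $u^{s-1}\in L^{n/2}$, and the Brezis-Kato-Moser iteration uses only the embedding $H\subset L^q$. The same holds locally. If $u\not\equiv0$, then $u$ is positive by the maximum principle.

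The second is the theorem of Catrina and Wang \cite{CW} that, for $a<b<a+1$, equality in \eqref{CKN} is attained by some $U\ge0$, not necessarily radial. We normalize it so that
\[
-LU=U^p\,,\qquad\int_{\R^d}|\nabla U|^2=\int_{\R^d}U^q=A:=S^{n/2}\,.
\]
The Kelvin transform $r^{2-n}U(1/r,\omega)$ is a finite energy solution of the same equation. Both functions are locally bounded, so $U\le C(1+r)^{2-n}$. For $U_\delta=\delta^{-m}U(r/\delta,\omega)$ and $\delta\to0$, this gives
\begin{equation}\label{bubble}
\begin{gathered}
\int U_\delta\le C\delta^m\,,\qquad\int U_\delta^p=(A_1+o(1))\delta^m\,,\qquad\int U_\delta^q\ge A-C\delta^n\,,\\
\int U_\delta^2\le C\delta^2\ \text{ if }n>4\,,\qquad\int U_\delta^2\le C\delta^2|\log\delta|\ \text{ if }n=4\,,
\end{gathered}
\end{equation}
where $A_1=\int_{\R^d}U^p\in(0,\infty)$.

\begin{proof}[Proof of Theorem \ref{teo2}]
Let $s=p-\eps$ and $\lambda=K\Lambda_n(\eps)$, and set
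\[
\ell=\eps^{1/4}\ \text{ if }n=4\,,\qquad\ell=\eta\lambda^{\frac1{m-1}}\ \text{ if }4<n\le6\,,\qquad\ell=\eta\lambda^{\frac m2}\ \text{ if }n\ge6\,.
\]
We will first fix $\eta\in(0,1)$ small and then $K\ge1$ large. All the estimates below hold for $\eps$ small, depending on $\eta$ and $K$, with constants $c$, $C$ independent of $\eta$, $K$ and $\eps$. By \eqref{Lambda},
\begin{equation}\label{choice}
\lambda(\lambda\ell)^{2/m}\ge\eta^{2/m}K\eps\qquad\text{if }n>4\,.
\end{equation}

\emph{Step 1: a penalized problem.} Since $s+1<q$, the functional
\[
I(u)=E(u)+\Big(\frac1\ell\int u-1\Big)_+^2
\]
has a minimizer $u$ on $\{u\in H:\,u\ge0,\ \|u\|_{s+1}=1\}$. Let
\[
\delta^2=\frac{Sm\eps}\lambda\,,\qquad N=\delta^{-m\eps}\,.
\]
Then $\delta\to0$, $1\le N\to1$ and $\delta^n\le C\eps$. Moreover $\delta^m=o(\ell)$, directly if $n=4$ and by \eqref{choice} if $n>4$. By \eqref{bubble},
\[
\int U_\delta^{s+1}\ge\|U_\delta\|_\infty^{-\eps}\int U_\delta^q\ge\frac{A(1-C\eps)}N\,,
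\]
and the penalization vanishes at $U_\delta/\|U_\delta\|_{s+1}$. Using this competitor we obtain
\begin{equation}\label{I_upper}
I(u)\le SN^{2/q}+C\eps'\,,
\end{equation}
where $\eps'=\eps$ if $n>4$ and $\eps'=\eps|\log\eps|$ if $n=4$. In particular $\|u\|_1\le C\ell\to0$, so $u$ is not constant. We put
\[
\sigma=\|u\|_2\,,\quad M=\int u^s\,,\quad\theta=\frac1\ell\Big(\frac{\|u\|_1}\ell-1\Big)_+\,,\quad\beta=E(u)+\theta\|u\|_1\,.
\]
By interpolation $\sigma\to0$ and $M\to0$. By \eqref{I_upper}, $u$ is bounded in $H$ and $\beta\le C$. Also $\beta\ge c$, since $1=\|u\|_{s+1}^2\le C(E(u)+\sigma^2)$.

Minimality gives $E(u,\varphi)+\theta\int\varphi\ge\beta\int u^s\varphi$ whenever $u+t\varphi\ge0$ for small $t>0$. For bounded $\varphi\ge0$ we apply this to $\varphi$ and to $-\varphi\min\{u/\tau,1\}$. In the second case we discard the term $\tau^{-1}\int_{\{u<\tau\}}\varphi|\nabla u|^2\ge0$ and let $\tau\to0$. By density, for all $0\le\varphi\in H$,
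\begin{equation}\label{VI}
\beta\int u^s\varphi-\theta\int\varphi\le E(u,\varphi)\le\beta\int u^s\varphi-\theta\int_{\{u>0\}}\varphi\,.
\end{equation}
If $\theta=0$, then $\beta^{1/(s-1)}u$ is the required pattern. We suppose that $\theta>0$ and look for a contradiction. In this case $\|u\|_1>\ell$, and \eqref{VI} with $\varphi=1$ gives
\begin{equation}\label{active}
\lambda\ell+\theta\,\mu(\{u>0\})\le CM\,.
\end{equation}

\emph{Step 2: an upper bound for $\sigma$.} By \eqref{VI}, $u$ is a Neumann subsolution of $-Lu\le(\beta u^{s-1})u$. The potential is bounded in $L^{n/2}(d\mu)$. This norm is invariant under the rescaling of annuli, and $n/2>d/2$. Hence Moser's local maximum estimate gives
\begin{equation}\label{pointwise}
u\le Cr^{-n}\|u\|_1\le C\ell\,r^{-n}\quad\text{ in }\Omega\setminus\{O\}\,.
\end{equation}
So there is $t_0\le C\ell$ such that $w=(u-t_0)_+$ vanishes outside $B_1$. By convexity, $\int w^{s+1}\ge1-C\ell M$. Young's inequality gives $t^{s+1}\le t^q+\frac{m\eps}2t^2$ for $t\ge0$. With $t=\delta^mw$ this reads
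\[
Nw^{s+1}\le w^q+\frac\lambda{2S}w^2\,.
\]
We integrate, and use \eqref{CKN} together with the inequality $(N-t)_+^{2/q}\ge N^{2/q}-t$, valid for $N\ge1$ and $t\ge0$. We get
\[
\int|\nabla u|^2\ge S\|w\|_q^2\ge SN^{2/q}-C\ell M-\frac\lambda2\sigma^2\,.
\]
Comparison with \eqref{I_upper} yields
\begin{equation}\label{sigma_upper}
\lambda\sigma^2\le C(\ell M+\eps')\,.
\end{equation}

\emph{Step 3: a lower bound for $\sigma$.} We claim that, if $\eta$ is small,
\begin{equation}\label{sigma_lower}
M^{2/m}\le C\sigma^2\,.
\end{equation}
Since $M\le1$ and $s-1<2/m$, it is enough to show that $M^{s-1}\le C\sigma^2$. If $n<6$, then $s>2$, and this is H\"older's inequality between $L^2$ and $L^{s+1}$.

Let $n\ge6$, so that $s<2$. As $\ell^{-\eps}\to1$, \eqref{active} gives $t_0^s\le C\eta^{2/m}\lambda\ell\le C\eta^{2/m}M$. Since $u\le w+t_0$, for small $\eta$ we have $\int w^s\ge cM$. Taking $\varphi=\min\{w,t\}$ in \eqref{VI} and using \eqref{CKN}, we find $\mu(\{w>t\})\le C(M/t)^{\frac n{n-2}}$. Therefore, for $T\ge1$,
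\[
\int_{\{w\le T\}}w^s\le s\int_0^Tt^{s-1}\mu(\{w>t\})\,dt\le CM(MT)^{\frac2{n-2}}\,.
\]
We choose $T=c'/M$ with $c'>0$ small. Then $\int_{\{w>T\}}w^s\ge cM/2$, and so $\sigma^2\ge cT^{2-s}M/2$. This proves \eqref{sigma_lower}.

\emph{Step 4: conclusion for $n>4$.} By \eqref{sigma_upper} and \eqref{sigma_lower}, $\lambda M^{2/m}\le C(\ell M+\eps)$. If $1<m\le2$, \eqref{active} gives
\[
\frac{\ell M}{\lambda M^{2/m}}\le C\ell^{2-2/m}\lambda^{-2/m}=C\eta^{2-2/m}\,.
\]
If $m>2$, the same ratio is at most $\ell/\lambda\to0$. Thus we can fix $\eta$ so small that $\lambda M^{2/m}\le C\eps$. Now \eqref{active} and \eqref{choice} give $\eta^{2/m}K\le C$, which is false for large $K$.

\emph{Step 5: conclusion for $n=4$.} Here $m=1$ and $\eps'=o(\lambda\ell^2)$. From \eqref{active}, \eqref{sigma_upper} and \eqref{sigma_lower} we get
\begin{equation}\label{four}
\lambda^2\sigma^2\le C\lambda\ell M\le CM^2\,,\qquad c\lambda\ell\le M\le C\sigma\le C\ell/\lambda\,.
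\end{equation}
By the Cauchy-Schwarz inequality $\mu(\{u>0\})\ge\ell^2/\sigma^2\ge c\lambda^2$, so \eqref{active} gives $\theta\le CM/\lambda^2$. Let $\rho=\eps^{1/32}$, and recall that $1/\lambda$ grows only logarithmically. By \eqref{pointwise} and \eqref{four}, for $r\le\sqrt\rho$,
\[
\int_{\Omega\setminus B_\rho}u^s\le C\ell(\ell\rho^{-4})^{s-1}=o(M)\,,\qquad\int_{B_r}(\lambda u+\theta)\le C(\lambda\sigma r^2+\theta r^4)=o(M)\,.
\]
Radial test functions in the first inequality of \eqref{VI} now give $-r^3\bar u'(r)\ge cM$ for a.e.\ $r\in(\rho,\sqrt\rho)$. Hence $\bar u\ge cMr^{-2}$ on $(\rho,\sqrt\rho/2)$, and
\[
\sigma^2\ge\int_\rho^{\sqrt\rho/2}\bar u^2r^3\,dr\ge cM^2|\log\eps|\,.
\]
With \eqref{four} this gives $\lambda^2|\log\eps|\le C$, that is, $K\le C$. This is false for large $K$.
\end{proof}

\subsection{Patterns at the critical exponent}
In this subsection $\lambda>0$ is fixed and $E$ is the scalar product of $H$. We set
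\[
\Sigma=\{u\in H:\|u_+\|_q=1\}\,,\qquad u_0\equiv\mu(\Omega)^{-1/q}\,,
\]
and
\[
e_0=E(u_0)=\lambda\mu(\Omega)^{2/n}\,,\qquad e_1=\big(S^{n/2}+e_0^{n/2}\big)^{2/n}\,.
\]
The set $\Sigma$ is a closed $C^2$ hypersurface of $H$. The restrictions $n\ge4$ and $n\le6$ come from the next two lemmas. The first one is an $L^2$-concentration argument, a technique for which we refer to \cite{DHR}.

\begin{lemma}\label{lemma_small}
Let $n\ge4$. There exists $\sigma_0>0$ with the following property. Let $u\in H\setminus\{0\}$ satisfy $E(u)\le e_1$ and
\begin{equation}\label{multiplier}
(1-t)E(u,\varphi)+t\int u\varphi=\beta\int u_+^p\varphi\quad\text{ for all }\varphi\in H\,,
\end{equation}
where $0\le t\le1$ and $0\le\beta\le(1-t)e_1+t\|u\|_2^2$. Then $\|u\|_2>\sigma_0$.
\end{lemma}

\begin{proof}
Testing with the negative part shows that $u\ge0$. Suppose that $\sigma=\|u\|_2\to0$ along a sequence. If $t=1$, then $u=\beta u^p$ takes at most two values, so it is a constant with $u^{p-1}\ge\sigma^{-2}$. This is impossible for small $\sigma$. Hence $t<1$, and $u$ is a bounded Neumann solution of
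\[
-Lu+\kappa u=\gamma u^p\,,\qquad\kappa=\lambda+\frac t{1-t}\ge\lambda\,,\qquad0\le\gamma\le e_1+\kappa\sigma^2\,.
\]
Since $u\rightharpoonup0$ in $H$, we have $u\to0$ in $L^q(\Omega\setminus B_\rho)$ for every $\rho>0$.

Lemma \ref{lemma_poho}, with $F(u)=\gamma u^q/q-\kappa u^2/2$, gives $\kappa\int_{B_r}u^2=-P(r)$. We discard the term containing $\gamma$, which has a good sign, and integrate over $r\in(2,3)$. This yields
\begin{equation}\label{outer}
\kappa\sigma^2\le C\int_{\Omega\setminus B_2}(|\nabla u|^2+\kappa u^2)\,.
\end{equation}
For $\rho\le1$, let $\zeta$ be a cut-off function equal to $0$ in $B_\rho$ and to $1$ outside $B_{2\rho}$. Testing with $\zeta^2u$,
\begin{equation}\label{caccioppoli}
\int\big(|\nabla(\zeta u)|^2+\kappa\zeta^2u^2\big)\le\int|\nabla\zeta|^2u^2+\gamma\|u\|_{L^q(\Omega\setminus B_\rho)}^{q-2}\|\zeta u\|_q^2\,.
\end{equation}
For $\rho=1$, \eqref{outer} and \eqref{caccioppoli} give $\kappa\sigma^2\le o(1)(1+\kappa\sigma^2)$. Hence $\gamma$ is bounded, and for each fixed $\rho$ the last term in \eqref{caccioppoli} can be absorbed on the left. It follows that $w=u/\sigma$ is bounded in $H^1(\Omega\setminus B_\rho)$ for every $\rho$, and that
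\[
\lambda\le\kappa\le C\int_{B_2\setminus B_1}w^2\le C\,.
\]
Along a subsequence, $\kappa\to\kappa_\infty>0$ and $w$ converges in $L^2_{loc}(\overline\Omega\setminus\{O\})$ to some $w_\infty\ge0$, with $0<\|w_\infty\|_2\le1$. By H\"older's inequality, $\gamma u^{p-1}w\to0$ in $L^{q/p}(\Omega\setminus B_\rho)$. So $Lw_\infty=\kappa_\infty w_\infty$ away from $O$, with the Neumann condition. Integrating this equation,
\[
-r^{n-1}\bar w_\infty'(r)=\kappa_\infty\int_{\Omega\setminus B_r}w_\infty\ge c>0\qquad\text{for }r\le1\,.
\]
Thus $\bar w_\infty\ge cr^{2-n}$ near $0$. For $n\ge4$ this contradicts $w_\infty\in L^2$.
\end{proof}

In the second lemma we add a concentrated extremal to a known solution, as in \cite{Ta}.

\begin{lemma}\label{lemma_path}
Let $4\le n\le6$. For every $\sigma>0$ there is a path in $\Sigma$, joining $\{\|u\|_2\le\sigma\}$ to $u_0$, along which $E<e_1$.
\end{lemma}

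\begin{proof}
We project the segment from $U_\delta$ to $1$ radially onto $\Sigma$. By \eqref{bubble}, for small $\delta$ this path starts in $\{\|u\|_2\le\sigma\}$. Let $J(v)=\frac12E(v)-\frac1q\int v_+^q$. For $u\in\Sigma$ we have $\max_{t>0}J(tu)=\frac1nE(u)^{n/2}$, so it suffices to prove that
\begin{equation}\label{below}
\sup_{t,\tau\ge0}J(tU_\delta+\tau)<\frac1ne_1^{n/2}\quad\text{ for small }\delta\,.
\end{equation}
Since $q\ge3$, for $x,y\ge0$ we have $(x+y)^q\ge x^q+y^q+qx^py+qxy^p$. Indeed the difference vanishes to first order at $y=0$, and it is convex in $y$ because $y^{q-2}$ is convex. By \eqref{bubble}, we deduce that $J(tU_\delta+\tau)\le J_0(t,\tau)+R_\delta(t,\tau)$, where
\begin{align*}
J_0(t,\tau)&=A\Big(\frac{t^2}2-\frac{t^q}q\Big)+\mu(\Omega)\Big(\frac{\lambda\tau^2}2-\frac{\tau^q}q\Big)\,,\\
R_\delta(t,\tau)&=t(\lambda\tau-\tau^p)\int U_\delta+\frac{\lambda t^2}2\int U_\delta^2-t^p\tau\int U_\delta^p+Ct^q\delta^n\,.
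\end{align*}
The maximum of $J_0$ is $\frac1ne_1^{n/2}$, and it is attained only at $(1,\tau_0)$, with $\tau_0=\lambda^{m/2}$. At this point the first term of $R_\delta$ vanishes. If $n<6$, then $\int U_\delta^2=o(\delta^m)$. If $n=6$, then $p=2$ and $\tau_0=\lambda$. In both cases
\[
R_\delta(1,\tau_0)\le-\Big(\frac{\tau_0A_1}2+o(1)\Big)\delta^m\,.
\]
The three integrals in $R_\delta$ are $O(\delta^m)$. Hence $R_\delta\le-c\delta^m$ in a neighborhood of $(1,\tau_0)$ which does not depend on $\delta$. Outside this neighborhood $J_0\le\frac1ne_1^{n/2}-c(1+t^q+\tau^q)$, while $R_\delta\le o(1)(1+t^q+\tau^q)$. This proves \eqref{below}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}(ii)]
Suppose that there are no patterns. We take $\sigma>0$ with $2\sigma<\min\{\sigma_0,\|u_0\|_2\}$ and set $Z=\{u\in\Sigma:\|u\|_2\le\sigma\}$. Let $e$ be the infimum of $\max E$ over all paths in $\Sigma$ from $Z$ to $u_0$.

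The constant $u_0$ is a critical point of $E|_\Sigma$. Its Hessian is
\[
2\int\big(|\nabla\varphi|^2-(p-1)\lambda\varphi^2\big)\quad\text{ on }\Big\{\int\varphi=0\Big\}\,,
\]
which is coercive because $(p-1)\lambda<\lambda_1$. Every path crosses a small sphere about $u_0$, on which $\inf E>e_0$. Together with Lemma \ref{lemma_path}, this gives
\begin{equation}\label{level}
e_0<e<e_1\,.
\end{equation}

We claim that there exists $\eta\in(0,e-e_0)$ such that at each point of
\[
\mathcal C=\{u\in\Sigma:\ |E(u)-e|\le\eta\,,\ \|u\|_2\ge\sigma\}
\]
there is a unit tangent vector $Y$ with $E(u,Y)<-\eta$, which also satisfies $\int uY<0$ if $\|u\|_2\le2\sigma$.

Let $\xi_0$ and $\xi_1$ be the gradients on $\Sigma$ of $\frac12E(u)$ and $\frac12\|u\|_2^2$. If $\|u\|_2>2\sigma$ we put $\xi=\xi_0$. Otherwise we let $\xi$ be the element of least norm in the segment $[\xi_0,\xi_1]$. Whenever $\|\xi\|>\eta$, the vector $Y=-\xi/\|\xi\|$ has the required properties. So, if the claim fails, there are $u_k\in\Sigma$, $t_k\in[0,1]$ and $\beta_k\in\R$ such that $E(u_k)\to e$, $\|u_k\|_2\ge\sigma$,
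\[
(1-t_k)E(u_k,\cdot)+t_k\int u_k\,\cdot\;-\beta_k\int(u_k)_+^p\,\cdot\;\to0\quad\text{ in }H^*\,,
\]
and $t_k=0$ whenever $\|u_k\|_2>2\sigma$. Along a subsequence $t_k\to t$, and $u_k\to u\ne0$ weakly in $H$, strongly in $L^2$ and a.e. Testing with $u_k$ shows that $\beta_k\to\beta=(1-t)e+t\|u\|_2^2$. Thus $u$ solves \eqref{multiplier}, and Lemma \ref{lemma_small} gives $\|u\|_2>2\sigma$. Therefore $t=0$, and $u$ is a positive bounded Neumann solution of $-Lu+\lambda u=e\,u^p$. As there are no patterns, $u\equiv(\lambda/e)^{m/2}$, so that
\[
\|u\|_q^q=(e_0/e)^{n/2}\,,\qquad E(u)=e\,\|u\|_q^q\,.
\]
Let $z_k=u_k-u$ and $\vartheta=1-(e_0/e)^{n/2}>0$. Then $E(z_k)\to e\vartheta$, and $\|(z_k)_+\|_q^q\to\vartheta$ by the Brezis-Lieb lemma \cite{BL}. Since $z_k\to0$ in $L^2(\Omega)$ and in $L^q(\Omega\setminus B_1)$, we may apply \eqref{CKN} to a cut-off of $z_k$, and we get $S\vartheta^{2/q}\le e\vartheta$. This means that $S^{n/2}\le e^{n/2}-e_0^{n/2}$, against \eqref{level}. The claim is proved.

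The inequalities in the claim are open and convex conditions. By a partition of unity we obtain a bounded, locally Lipschitz tangent field $Y$ on $\Sigma$, with $Y(u_0)=0$, such that
\[
E(u,Y)\le0\ \text{ on }\Sigma\,,\qquad E(u,Y)\le-\eta\ \text{ on }\mathcal C\,,\qquad\int uY\le0\ \text{ if }\|u\|_2\le2\sigma\,.
\]
Its flow exists for all positive times, fixes $u_0$, maps $Z$ into itself and does not increase $E$. We apply the time-one map to a path from $Z$ to $u_0$ with $\max E<e+\eta$. If a point ended outside $Z$ with $E>e-\eta$, it would have stayed in $\mathcal C$, and its energy would have dropped by at least $2\eta$, which is impossible. So $E\le e-\eta$ on the part of the new path which follows its last point in $Z$. This part joins $Z$ to $u_0$, contradicting the definition of $e$.
\end{proof}

\section{Further remarks}\label{sec_remarks}
The condition $a<b$ cannot be dropped when $\lambda>0$. For $a=b=0$ and $d=3$, the patterns of \cite{WWY1} in non-convex domains show that the first assertion of Theorem \ref{teo1} fails. For $d\ge7$, those of \cite{WWY2} show that Theorem \ref{teo3}(i) fails even in a ball. These solutions concentrate at the boundary, which Lemma \ref{lemma_universal} rules out as soon as $a<b$.

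In terms of the original parameters, the range $4\le n\le6$ is $\frac d6\le1+a-b\le\frac d4$. It is empty if $d\ge6$ and $a<b$, so in these dimensions the weighted Lin-Ni question always has a positive answer. For $d=3$ and $a=0$, the equation is the Hardy-Sobolev equation
\[
-\Delta u+\lambda\frac{u}{|x|^\gamma}=\frac{u^{5-2\gamma}}{|x|^\gamma}\,,\qquad0<\gamma=bq<2\,,
\]
with $n=\frac{2(3-\gamma)}{2-\gamma}$. In any smooth bounded domain containing $O$, it has patterns for small $\lambda$ precisely when $1\le\gamma\le\frac32$.

The position of the origin also matters. If $O\notin\overline\Omega$, the proof of Theorem \ref{teo1} shows that $\Lambda_n$ can be replaced by $1$ for every $n>d$. We have not treated the case $O\in\partial\Omega$ with $\lambda>0$. Finally, the constant $c$ in Theorem \ref{teo1} comes from a compactness argument and is not explicit.

\appendix

\section{A Liouville theorem}\label{appendix}
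The following lemma is known: it belongs to the Liouville theorems for general nonlinearities proved by Li and Zhang \cite{LZ} with the method of moving spheres. We include the argument because our $\Psi$ may be discontinuous. In this appendix, integrals are taken with respect to Lebesgue measure.

\begin{lemma}\label{lemma_liouville}
Let $1<p<p_d:=\frac{d+2}{d-2}$ and let $\Psi:(0,\infty)\to[0,\infty)$ be non-increasing. If $v>0$ belongs to $W^{2,t}_{loc}(\R^d)$ for all $t<\infty$ and $-\Delta v=\Psi(v)v^p$ a.e., then $v$ is constant.
\end{lemma}

\begin{proof}
The function $g(t)=\Psi(t)t^{p-p_d}$ is non-increasing, and it is strictly decreasing where it is positive. We take an arbitrary point as the origin. On $D_R=\{|y|>R\}$ let
\[
k=(|y|/R)^{d-2}>1\,,\qquad v_R(y)=k^{-1}v(R^2y/|y|^2)\,.
\]
Then $-\Delta v=g(v)v^{p_d}$ and $-\Delta v_R=g(kv_R)v_R^{p_d}$. Let $z=(v_R-v)_+$ in $D_R$. On $\{z>0\}$ we have $g(v)\ge g(kv_R)$, and hence
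\[
-\Delta z\le g(kv_R)\big(v_R^{p_d}-v^{p_d}\big)\le C(R/|y|)^4z\,,
\]
with $C$ bounded for bounded $R$. Since $z=0$ on $\partial D_R$ and $z=O(|y|^{2-d})$, we can test with $z$, using a cut-off at infinity. The Sobolev and H\"older inequalities give
\begin{equation}\label{narrow}
\|z\|^2_{L^{p_d+1}(D_R)}\le C\Big(\int_{\{z>0\}}(R/|y|)^{2d}\,dy\Big)^{2/d}\|z\|^2_{L^{p_d+1}(D_R)}\,.
\end{equation}
The integral is $O(R^d)$, so $v_R\le v$ in $D_R$ for small $R$. Let $R_*$ be the supremum of the radii up to which this inequality holds.

Suppose that $R_*<\infty$. Near a point of $D_{R_*}$ where $v=v_{R_*}$ we have $kv_{R_*}>v$, so the non-negative function $v-v_{R_*}$ is superharmonic there. By the strong maximum principle, either $v>v_{R_*}$ or $v\equiv v_{R_*}$ in $D_{R_*}$. In the first case the integral in \eqref{narrow} tends to $0$ as $R\downarrow R_*$, by dominated convergence, which contradicts the definition of $R_*$. In the second case $g(v)=g(kv)$ a.e.\ in $D_{R_*}$, so both sides vanish. As $kv(y)=v(R_*^2y/|y|^2)$, the positive function $v$ is then harmonic in $\R^d$, hence constant.

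We are left with the case in which $R_*=\infty$ for every choice of the origin. Letting the spheres converge to a hyperplane, from either side, we see that $v$ is symmetric with respect to every hyperplane. Thus $v$ is constant.
\end{proof}

\end{document}
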